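\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{lawone}{First conservation law}
\newtheorem*{lawtwo}{Second conservation law}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Elastic strips: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chubelaschwili and Pinkall proved two conservation laws for the critical points
of the Sadowsky functional, and showed that two families of critical points
correspond to spherical elastic curves. We give a short, self-contained proof of
these results. The first variation is obtained from a pointwise identity, valid
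for every variation of every Frenet curve. It needs neither multiplier functions
nor the usual expansions of the variations of curvature and torsion. For the two
families we identify the force, respectively the torque, with the momentum vector
of a spherical curve. Each identification proves both directions of the
correspondence.
\end{abstract}

\section{Introduction}

Let $\gamma$ be a space curve with arclength $s$, Frenet frame $T,N,B$, curvature
$\kappa>0$ and torsion $\tau=\lambda\kappa$. Following Sadowsky \cite{Sa} and
Wunderlich \cite{Wu}, a narrow developable strip with centerline $\gamma$ is
assigned the energy
\[
 S(\gamma)=\int_0^L\rho^2\,ds,\qquad \rho:=\kappa(1+\lambda^2).
\]
The strip is called elastic if $\gamma$ is critical for $S_\mu=S-\mu L$, where
$L$ is the length and $\mu$ is a constant.

The equilibrium equations have been derived in several ways. Capovilla,
Chryssomalakos and Guven \cite{CCG}, and Chubelaschwili and Pinkall \cite{CP},
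expand the variations of curvature and torsion in up to three derivatives of the
variation field, integrate by parts and apply Noether's theorem. Starostin and
van der Heijden rearrange Anderson's general Euler--Lagrange equations in
\cite{SH09} and use Euler--Poincar\'e reduction in \cite{SH15}; see also Hornung
\cite{Ho}. Dias and Audoly \cite{DA} treat the strip as a constrained rod, so that
the force and part of the moment enter as multiplier functions.

With primes denoting derivatives in $s$, put
\begin{equation}\label{coef}
\begin{aligned}
 s_1&=2\lambda\rho, & s_2&=s_1'/\kappa, & s_3&=(1-\lambda^2)\rho,\\
 a_1&=\tfrac12(\rho^2+\mu),\quad & a_2&=(1+\lambda^2)\rho',\quad
 & a_3&=-\lambda\rho^2-s_2'.
\end{aligned}
\end{equation}
These are the coefficients of \cite{CP}, as one sees by inserting
$\rho'=\kappa'(1+\lambda^2)+2\kappa\lambda\lambda'$ and
$s_2=\frac{\kappa'}{\kappa}2\lambda(1+\lambda^2)+(2\lambda(1+\lambda^2))'$.
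We reprove the four main statements of that paper.

\begin{lawone}
The curve $\gamma$ defines an elastic strip if and only if its force
$b_0=a_1T+a_2N+a_3B$ is constant.
\end{lawone}

\begin{lawtwo}
Let $J=s_1T+s_2N+s_3B$. The torque $b_1=J-\gamma\times b_0$ of an elastic strip
is constant.
\end{lawtwo}

One speaks of a momentum strip if $s_1$ is a non-zero constant, and of a
force-free strip if $b_0=0$. In the next two statements $X$ is a curve in $S^2$
with arclength $\sigma$ and geodesic curvature $k$.

\begin{thmone}
The binormal of an elastic momentum strip is a spherical elastic curve.
Conversely, if $X$ is elastic and $k$ has no zeros, then
$\gamma=\int(1+k^{-2})\,X\times X_\sigma\,d\sigma$ defines an elastic momentum
strip.
\end{thmone}

\begin{thmtwo}
The tangent of a force-free strip is a spherical elastic curve with multiplier
$1$. Conversely, if $X$ is elastic with multiplier $1$, then
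$\gamma=\int(1+k^2)X\,d\sigma$ defines a force-free strip.
\end{thmtwo}

Our tools are classical. Varying the Frenet frame goes back to Sadowsky
\cite{Sa}, and the rotation vector of a variation is standard in rod theory
\cite{LS96,DA}. The moment balance $J'=T\times b_0$ is in \cite{SH09,CP}. The
first simplification is to use this balance \emph{before} varying, as an identity
that holds on every curve. It turns the first variation of $\frac12S_\mu$
directly into $-\int\ip{b_0}{\dot\gamma'}\,ds$. The variations are unconstrained,
so no multiplier rule has to be justified, and neither the scalar Euler--Lagrange
equations of the strip nor Noether's theorem are needed.

The second simplification concerns Theorems 1 and 2. In \cite{CP} these are
derived from scalar first integrals, from which the equilibrium equations must be
recovered by dividing by factors that can vanish. (Theorem 2 is also derived there
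from the inequality of arithmetic and geometric means.) We compare vectors
instead. A spherical curve is elastic with multiplier $l$ exactly when its
momentum vector $K_l$ is constant, and after scaling
\[
 b_0=-\tfrac12K_{-\mu}(B)\ \text{ if $s_1$ is a non-zero constant},\qquad
 J=K_1(T)\ \text{ if $\rho$ is constant}.
\]
Both identities are read off from \eqref{coef}.

\section{Elastic strips}

All curves and variations are smooth. A Frenet curve is a regular curve
$\gamma\colon[0,L]\to\R^3$ with $\kappa>0$. In an arbitrary parameter set
$v=|\gamma'|$, $p=v\kappa$ and $q=v\tau$. Then $\gamma'=vT$,
\begin{equation}\label{frenet}
 T'=pN,\qquad N'=-pT+qB,\qquad B'=-qN,
\end{equation}
and
\begin{equation}\label{rho}
 \lambda=q/p,\qquad \rho v=p+q^2/p.
\end{equation}

\begin{definition}
A Frenet curve defines an \emph{elastic strip} with multiplier $\mu$ if it is
critical for $S_\mu(\gamma)=\int(\rho^2-\mu)v\,dt$ under all variations that fix
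the end points and the Frenet frames at the end points.
\end{definition}

The proof will show that one obtains the same curves by allowing only variations
with compact support in the interior.

\begin{remark}\label{scale}
For $c\neq0$ the curve $c\gamma$ has curvature $\kappa/|c|$ and torsion $\tau/c$.
Hence $S_{\mu/c^2}(c\gamma)=S_\mu(\gamma)/|c|$, and scaling preserves elastic
strips if $\mu$ is replaced by $\mu/c^2$. It leaves $B$ unchanged and divides
$s_1$ by $c$. For $c>0$ it also leaves $T$ unchanged, divides $\rho$ by $c$ and
divides $b_0$ by $c^2$.
\end{remark}

\section{Conservation laws}

In this section $\gamma$ is any Frenet curve, parametrized by arclength.

\begin{lemma}\label{balance}
$J'=T\times b_0$.
\end{lemma}

\begin{proof}
By \eqref{coef} and \eqref{frenet}, the components of $J'$ along $T,N,B$ are
\begin{align*}
 s_1'-\kappa s_2&=0,\\
 s_2'+\kappa(s_1-\lambda s_3)&=s_2'+\lambda\rho^2=-a_3,\\
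 s_3'+\lambda s_1'&=(1+\lambda^2)\rho'=a_2.\qedhere
\end{align*}
\end{proof}

Now vary $\gamma$ in any way; the varied curves need not have unit speed. A dot
denotes the derivative at $\gamma$ with respect to the variation parameter. The
frame stays orthonormal, so there is a vector field $\theta$ along $\gamma$ with
$\dot E=\theta\times E$ for $E=T,N,B$.

\begin{lemma}\label{variation}
$\frac12\big((\rho^2-\mu)v\big)^{\displaystyle\cdot}
 =\ip{J}{\theta}'-\ip{b_0}{\dot\gamma'}$.
\end{lemma}

\begin{proof}
For $F=(T,N,B)\in SO(3)$, equation \eqref{frenet} reads $F'=F\Omega$, where
$\Omega x=(q,0,p)\times x$. Thus
$(\dot FF^{-1})'=(\dot F\Omega+F\dot\Omega)F^{-1}-\dot F\Omega F^{-1}
=F\dot\Omega F^{-1}$. Since $\dot FF^{-1}x=\theta\times x$, this says
\begin{equation}\label{theta}
 \theta'=\dot q\,T+\dot p\,B.
\end{equation}
By \eqref{rho},
$(\rho v)^{\displaystyle\cdot}=2\lambda\dot q+(1-\lambda^2)\dot p$, and therefore
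\[
 \tfrac12\big((\rho^2-\mu)v\big)^{\displaystyle\cdot}
 =\rho\,(\rho v)^{\displaystyle\cdot}-a_1\dot v
 =s_1\dot q+s_3\dot p-a_1\dot v
 =\ip{J}{\theta'}-a_1\dot v.
\]
On the other hand $\dot\gamma'=\dot v\,T+\theta\times T$, so
Lemma~\ref{balance} gives
\[
 \ip{b_0}{\dot\gamma'}=a_1\dot v+\ip{T\times b_0}{\theta}
 =a_1\dot v+\ip{J'}{\theta}.
\]
Add the last two equations.
\end{proof}

\begin{proof}[Proof of the two conservation laws]
If $\dot\gamma$ and $\theta$ vanish at the end points, Lemma~\ref{variation}
yields
\[
 \tfrac12\dot S_\mu=-\int_0^L\ip{b_0}{\dot\gamma'}\,ds
 =\int_0^L\ip{b_0'}{\dot\gamma}\,ds.
\]
Every vector field $u$ with compact support in $(0,L)$ occurs as $\dot\gamma$,
because $\gamma+\varepsilon u$ is a Frenet curve for small $\varepsilon$. So
$\gamma$ is critical if and only if $b_0'=0$. This is the first law. The second
follows, since by Lemma~\ref{balance}
\[
 b_1'=J'-T\times b_0-\gamma\times b_0'=-\gamma\times b_0'.\qedhere
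\]
\end{proof}

In the body of \cite{CP} the second law comes with a partial converse, which we
include for completeness and do not use later. The argument given there applies
on the set where $b_0'\ne0$. The second paragraph of our proof extends it to the
whole curve by inverting the relation between moment and curvature; compare
\cite{NA}.

\begin{proposition}
If $b_1$ is constant, then $\gamma$ defines an elastic strip or $|\gamma|$ is
constant.
\end{proposition}

\begin{proof}
Let $h=\ip{\gamma}{T}=\frac12(|\gamma|^2)'$. As
$\ip{b_0'}{T}=a_1'-\kappa a_2=0$, we have
$0=T\times b_1'=-T\times(\gamma\times b_0')=h\,b_0'$. Suppose that $h\neq0$ at
some point, and let $I$ be the largest interval containing this point on which
$b_0$ is constant. It is closed and has positive length.

The numbers $s_1,s_3$ are the components of $b_1+\gamma\times b_0$ along $T,B$,
and $\sqrt\rho\,(1+i\lambda)$ is the principal square root of $s_3+is_1$. So on
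$I$ the curvature and torsion are real analytic functions of $(\gamma,T,B)$, and
$\gamma'=T$ together with \eqref{frenet} is an analytic differential equation.
Hence $h|_I$ is analytic up to the end points of $I$, and its Taylor series at
these points are not zero. In a punctured neighbourhood of either end point we
thus have $h\ne0$, and so $b_0'=0$. By maximality $I=[0,L]$.
\end{proof}

\section{Momentum strips}

\begin{definition}
A Frenet curve defines a \emph{momentum strip} if
$s_1=\ip{b_1+\gamma\times b_0}{T}$ is constant and not zero.
\end{definition}

For a regular curve $X$ in $S^2$ with arclength $\sigma$ write $U=X_\sigma$ and
$Y=X\times U$. The geodesic curvature $k$ is given by
\[
 U_\sigma=-X+kY,\qquad Y_\sigma=-kU.
\]
The curve is \emph{elastic with multiplier $l$} if it is critical for
$\int(k^2+l)\,d\sigma$ under compactly supported variations in $S^2$. The next
lemma is a form of the equation and the Killing field of Langer and Singer
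\cite{LS84}. It too follows from \eqref{theta}.

\begin{lemma}\label{sphere}
$X$ is elastic with multiplier $l$ if and only if the momentum vector
\[
 K_l(X):=2kX+2k_\sigma U+(l-k^2)Y
\]
is constant.
\end{lemma}

\begin{proof}
Differentiating $K=K_l(X)$ gives
$K_\sigma=(2k_{\sigma\sigma}+k^3+(2-l)k)\,U$. In any parameter the frame
$(X,U,Y)$ satisfies \eqref{frenet} with $p=|X'|$ and $q=kp$, and the integrand is
$q^2/p+lp$. By \eqref{theta} its variation is
$2k\dot q+(l-k^2)\dot p=\ip{K}{\theta'}$, so the first variation is
$-\int\ip{K_\sigma}{\theta}\,d\sigma$. Here $K_\sigma$ is parallel to $U$, and
$\ip{U}{\theta}=-\ip{\dot X}{Y}$ is an arbitrary function with compact support.
\end{proof}

\begin{thmone}
The binormal of an elastic momentum strip with multiplier $\mu$ is a spherical
elastic curve with multiplier $-4\mu/s_1^2$, that is, $-\mu$ in the normalization
$s_1=2$ of \cite{CP}. Conversely, let $X\colon[0,\hat L]\to S^2$ be an arclength
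parametrized elastic curve with multiplier $-\mu$ such that $k$ has no zeros.
Then
\[
 \gamma(t)=\int_0^t(1+k^{-2})\,X\times X_\sigma\,d\sigma
\]
defines an elastic momentum strip with multiplier $\mu$, and
$S_\mu(\gamma)=\int_0^{\hat L}(1+k^2)\,d\sigma-\mu L(\gamma)$.
\end{thmone}

\begin{proof}
Consider any momentum strip, elastic or not. By Remark~\ref{scale} with
$c=s_1/2$ we may assume $s_1=2$. Then $\lambda\rho=1$, $s_2=0$ and
$\tau=1/(1+\lambda^2)$. By \eqref{frenet} the spherical curve $B$ has the frame
$(B,-N,T)$, with $ds/d\sigma=1+\lambda^2$ and $k=1/\lambda=\rho$. Now
\eqref{coef} reads
\begin{equation}\label{force}
 b_0=\tfrac12(k^2+\mu)T+k_\sigma N-kB=-\tfrac12K_{-\mu}(B).
\end{equation}
By the first conservation law and Lemma~\ref{sphere}, the strip is elastic with
multiplier $\mu$ if and only if $B$ is elastic with multiplier $-\mu$.

For the converse we may assume $k>0$, since replacing $X$ by the elastic curve
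$-X$ changes the sign of $k$ and does not change $\gamma$. Then $\gamma$ has the
Frenet frame $(Y,-U,X)$ with $(v,p,q)=(1+k^{-2},k,1)$. By \eqref{rho},
$\lambda=1/k$ and $\rho=k$. Thus $s_1=2$ and $B=X$, and the equivalence just
proved applies. The value of $S_\mu$ follows from $\rho^2v=1+k^2$.
\end{proof}

The proof covers constant $k$, which is excluded in the proof in \cite{CP}.

\section{Force-free strips}

\begin{definition}
A Frenet curve defines a \emph{force-free strip} if $b_0=0$.
\end{definition}

Such a strip is elastic by the first conservation law. Since $a_1=0$, the function
$\rho=\sqrt{-\mu}$ is constant, and by Remark~\ref{scale} we can arrange $\rho=1$
and $\mu=-1$ without changing $T$.

\begin{thmtwo}
The tangent of a force-free strip is a spherical elastic curve with multiplier
$1$. Conversely, let $X\colon[0,\tilde L]\to S^2$ be an arclength parametrized
elastic curve with multiplier $1$. Then
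\[
 \gamma(t)=\int_0^t(1+k^2)X\,d\sigma
\]
defines a force-free strip with $\mu=-1$, and
$S_{-1}(\gamma)=2\int_0^{\tilde L}(1+k^2)\,d\sigma=2L(\gamma)$.
\end{thmtwo}

\begin{proof}
Consider any Frenet curve with $\rho=1$, and let $\mu=-1$. By \eqref{frenet} the
spherical curve $T$ has the frame $(T,N,B)$, with $ds/d\sigma=1/\kappa$ and
$k=\lambda$. Now \eqref{coef} reads
\begin{equation}\label{moment}
 J=2kT+2k_\sigma N+(1-k^2)B=K_1(T).
\end{equation}
As $\ip{b_0}{T}=a_1=0$, Lemma~\ref{balance} gives $|J'|=|b_0|$. By
Lemma~\ref{sphere}, the strip is therefore force-free if and only if $T$ is
elastic with multiplier $1$.

The curve $\gamma$ in the converse has the Frenet frame $(X,U,Y)$ with
$(v,p,q)=(1+k^2,1,k)$. Thus $T=X$ and, by \eqref{rho}, $\rho=1$, so this
equivalence applies. The value of $S_{-1}$ follows from
$(\rho^2+1)v=2v=2(1+k^2)$.
\end{proof}

\end{document}
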